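\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step $#1^\circ$:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Exact Stability Criterion and Tikhonov's Theorem for Singularly Perturbed Well-Posed Linear Systems}
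\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the singular perturbation method is valid for an interconnection of a slow and a fast well-posed linear system. In infinite dimensions, stability of the reduced and boundary-layer systems is known to be insufficient. We define a number $\gamma_*$ that does not involve the small parameter and prove that (i) it is the optimal exponent in estimates that are uniform in this parameter, (ii) it is the upper limit of the growth bounds if the coupling has finitely many channels, and (iii) a stable reduced system approximates the full system on the whole half-line exactly when $\gamma_*<0$. We also obtain uniform estimates in the supremum norm, and from them a Tikhonov theorem for nonlinear couplings. As an example we find the stability threshold of a string that is damped through a fast heat equation.
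\end{abstract}

\section{Introduction}

This paper concerns infinite-dimensional linear systems with two time scales. Formally they can be written as
\begin{subequations}\label{eq:intro}
\begin{align}
\dot x(t)&=A_sx(t)+B_su_s(t), & y_s(t)&=C_sx(t)+D_su_s(t),\\
\eps\dot z(t)&=A_fz(t)+B_fu_f(t), & y_f(t)&=C_fz(t)+D_fu_f(t),
\end{align}
\end{subequations}
where $\eps>0$ is small and the signals $u=(u_s,u_f)$ and $y=(y_s,y_f)$ are related by
\begin{equation}\label{eq:loop}
u(t)=Ky(t)+v(t).
\end{equation}
The input and output operators may be unbounded, so the two equations may be coupled through their boundaries. The singular perturbation method studies \eqref{eq:intro} by means of two systems that do not contain $\eps$. In the \emph{reduced system} the fast part is at its steady state, and in the \emph{boundary-layer system} the slow state is frozen. In finite dimensions, exponential stability of these two systems implies that \eqref{eq:intro} is exponentially stable for all small $\eps$, and that the reduced system approximates it on $[0,\infty)$. This principle goes back to Tikhonov \cite{Tik}, Klimushchev and Krasovskii \cite{KK}, and Hoppensteadt \cite{Hop}.

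For partial differential equations the principle is false. Counterexamples were given by Tang, Prieur and Girard \cite{TPG} for conservation laws, by Tang and Mazanti \cite{TM} for a transport equation with a fast ordinary differential equation, and by Cerpa and Prieur \cite{CP17} for a wave equation. The question of when it does hold has since been answered one class of equations at a time, mostly through sufficient conditions. There are results for wave, Korteweg--de Vries and wave--heat couplings \cite{CP20,MC,ACM}, and recent ones for parabolic and transport systems \cite{WF,Krs}. Arias, Marx and Mazanti \cite{AMM} proved the principle for a fast hyperbolic system with a slow ordinary differential equation, and Marx \cite{Marx} treated regular linear systems coupled with finite-dimensional ones.

Sharp conditions are known for delay equations \cite{CM,Fri,LWY} and for a fast filter in the feedback loop of certain hyperbolic systems \cite{MBA}. The asymptotic continuous spectrum of Lichtner, Wolfrum and Yanchuk \cite{LWY} is the closest predecessor of our formula. The observation that a fast perturbation destabilizes through the high-frequency gain of the loop also underlies the work of Georgiou and Smith on $w$-stability \cite{GS} and of Logemann, Rebarber and Weiss on small delays \cite{LRW}.

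We give an exact answer in a setting where both parts of \eqref{eq:intro} are well-posed linear systems on Banach spaces. Let $H$ be the transfer function of the fast system. The reduced system only uses the gain $H(0)$, but an oscillation of the slow system with frequency $\theta/\eps$ meets the gain $H(i\theta)$. We therefore close the slow system with each of the constant gains $H(i\theta)$ and examine the result at high frequencies. This defines the \emph{resonance abscissa} $\gamma_*$. Our main result, Theorem~\ref{thm:main}, shows that $\gamma_*$ is the optimal exponent in estimates that are uniform in $\eps$. If the coupling has finitely many channels, the growth bounds $\gamma_\eps$ of \eqref{eq:intro} satisfy
\[
\limsup_{\eps\to0}\gamma_\eps=\gamma_* .
\]
We make no assumption on the spectra of the generators, and we need no Lyapunov functionals.

The theory covers signals in $L^2$, and also in $L^1$ and $L^\infty$ when the impulse responses are measures without a singular continuous part. In the last two cases a bound on the closed-loop transfer function is not enough, and we prove a version of Wiener's lemma that is uniform in the ratio of the time scales. The $L^\infty$ estimate gives exponential stability under nonlinear couplings, on a ball of initial states that does not shrink with $\eps$. We also prove that $\gamma_*<0$ is necessary and sufficient for Tikhonov's approximation on the half-line, and we identify the slow systems for which the classical principle holds with every fast system.

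Section~\ref{sec:systems} contains the standing assumptions. The problem and the main theorem are stated in Section~\ref{sec:problem}, and the theorem is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:tikhonov} treats approximation and nonlinear couplings. Section~\ref{sec:classical} returns to the classical principle, and Section~\ref{sec:example} presents the example.

\section{The Slow System, the Fast System and the Interconnection}\label{sec:systems}

All spaces are complex. We write $\C_\alpha=\{\lambda\mid\re\lambda>\alpha\}$, and $L^p_\alpha$ denotes the space with norm $\norm{e^{-\alpha\cdot}u}_{L^p}$. For a bounded operator $T$ we set $\nu(T)=\norm{T^{-1}}^{-1}$ if $T$ is invertible and $\nu(T)=0$ otherwise. The Neumann series gives $\abs{\nu(T)-\nu(S)}\le\norm{T-S}$, which we use without comment. We also recall that a bounded analytic function on $\C_\alpha$ is Lipschitz continuous on every smaller half-plane.

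We denote by $\M_\alpha$ the space of measures $m$ on $[0,\infty)$ that have no singular continuous part and satisfy $\norm{m}_\alpha=\int e^{-\alpha t}\,d\abs{m}(t)<\infty$. Under convolution it is a commutative Banach algebra with unit $\delta_0$. An element $m$ is invertible in $\M_\alpha$ if and only if its Laplace transform $\hat m$ is bounded away from zero on $\C_\alpha$ \cite[Sec.~4.18]{HP}.

\begin{definition}\label{def:system}
Let $1\le p\le\infty$. A \emph{well-posed system} $\Sigma$ on Banach spaces $(U,X,Y)$ assigns linearly to each $x_0\in X$ and $u\in L^p_{\rm loc}([0,\infty);U)$ a state $x:[0,\infty)\to X$ with $x(0)=x_0$ and an output $y\in L^p_{\rm loc}([0,\infty);Y)$. Every left shift of a trajectory $(x,u,y)$ must be a trajectory, and for some $C>0$
\begin{equation}\label{eq:local}
\norm{x(t)}+\norm{y}_{L^p(0,t)}\le C\bigl(\norm{x_0}+\norm{u}_{L^p(0,t)}\bigr),\qquad 0\le t\le1 .
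\end{equation}
\end{definition}

This is the usual notion \cite{Sta}, except that we do not require strong continuity. State spaces such as $L^\infty(0,1)$ are therefore allowed. For $u=0$ we have $x(t)=T(t)x_0$ with a semigroup $T(t)$, whose growth bound we denote by $\gamma(\Sigma)\in[-\infty,\infty)$. By Lemma~\ref{lem:basic}, for every $\alpha>\gamma(\Sigma)$ there is $M>0$ with
\begin{equation}\label{eq:basic}
e^{-\alpha t}\norm{x(t)}+\norm{y}_{L^p_\alpha(0,t)}\le M\bigl(\norm{x_0}+\norm{u}_{L^p_\alpha(0,t)}\bigr),\qquad t\ge0 .
\end{equation}

We fix a slow system $\Sigma_s$ on $(U_s,X,Y_s)$ and a fast system $\Sigma_f$ on $(U_f,Z,Y_f)$, with transfer functions $G$ and $H$. We put $U=U_s\times U_f$ and $Y=Y_s\times Y_f$, and let $K\in\Lin(Y,U)$. The slow system may be unstable.

\begin{assumption}\label{ass:class}
We have $\gamma(\Sigma_f)<-\kappa$ for some $\kappa>0$, and one of the following holds.
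\begin{itemize}
\item[\textup{(I)}] $p=2$, the spaces $U$ and $Y$ are Hilbert spaces, and $\{H(i\theta)\mid\theta\in\R\}$ is relatively compact in the operator norm.
\item[\textup{(II)}] $p\in\{1,\infty\}$, the spaces $U$ and $Y$ are finite-dimensional, and the input-output maps of $\Sigma_s$ and $\Sigma_f$ are convolutions with measures that have no singular continuous part.
\end{itemize}
\end{assumption}

The compactness in (I) is automatic if $U_f$ and $Y_f$ are finite-dimensional. It also holds if $H$ is a scalar function times a fixed operator.

In case (I) let $\A_\alpha$ consist of the bounded analytic operator-valued functions on $\C_\alpha$, with the supremum norm. In case (II) let it consist of the Laplace transforms of matrices over $\M_\alpha$, with the norm of the measure. We use two facts.
\begin{itemize}
\item[(A1)] A causal shift-invariant operator, which in case (II) is assumed to be a convolution of the above type, is bounded on $L^p_\alpha$ if and only if it has a transfer function in $\A_\alpha$. The two norms are equivalent, and they dominate the supremum of the transfer function on $\C_\alpha$.
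\item[(A2)] An $\Lin(U)$-valued $F\in\A_\alpha$ is invertible in $\A_\alpha$ if and only if $\inf_{\lambda\in\C_\alpha}\nu(F(\lambda))>0$.
\end{itemize}
In case (I), see \cite{Wei} for (A1), while (A2) is immediate. In case (II), a scalar convolution has norm $\norm{m}_\alpha$ on $L^1_\alpha$ and on $L^\infty_\alpha$, and (A2) follows by applying the invertibility criterion to $\det F$. We use the same symbol for an operator and its transfer function.

For $\eps>0$ we speed up $\Sigma_f$ by evaluating its trajectories at $t/\eps$. The new system has transfer function $H(\eps\lambda)$. If $\eps\abs\alpha\le\kappa$, a change of variables in \eqref{eq:basic} gives
\begin{equation}\label{eq:fast}
\eps^{1/p}e^{-\alpha t}\norm{z(t)}+\norm{y_f}_{L^p_\alpha(0,t)}\le M_f\bigl(\eps^{1/p}\norm{z_0}+\norm{u_f}_{L^p_\alpha(0,t)}\bigr),
\end{equation}
with $M_f$ independent of $\eps$ and $\alpha$. We therefore equip $X\times Z$ with the norm $\norm{(x,z)}_\eps=\norm{x}+\eps^{1/p}\norm{z}$, which does not depend on $\eps$ if $p=\infty$. For $\eps=0$ we replace the fast system by $y_f=H(0)u_f$ and omit $z$. We write
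\[
P(\lambda,\mu)=\diag(G(\lambda),H(\mu)),\qquad P_\eps(\lambda)=P(\lambda,\eps\lambda).
\]

\begin{assumption}\label{ass:wp}
There are $\beta>\max\{0,\gamma(\Sigma_s)\}$, $0<\eps_0\le\kappa/\beta$ and $c_0>0$ such that $\nu(I-KP_\eps(\lambda))\ge c_0$ for all $\lambda\in\C_\beta$ and $0<\eps\le\eps_0$.
\end{assumption}

By continuity the inequality also holds for $\eps=0$. In view of (A1), the assumption is necessary for any estimate of the form \eqref{eq:basic} for the map $v\mapsto u$ that is uniform in $\eps$. The next lemma identifies it with the classical hypothesis on the boundary layer.

\begin{lemma}\label{lem:layer}
Suppose $\norm{G(\lambda)-D_s}\to0$ as $\re\lambda\to\infty$. Then Assumption~\textup{\ref{ass:wp}} holds if and only if
\begin{equation}\label{eq:layer}
\inf_{\mu\in\C_0}\nu\bigl(I-K\diag(D_s,H(\mu))\bigr)>0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:layer} holds, choose $\beta$ so large that $\norm{K}\norm{G(\lambda)-D_s}$ is less than half of the infimum on $\C_\beta$. For the converse, put $\lambda=\mu/\eps$ and let $\eps\to0$.
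\end{proof}

Condition \eqref{eq:layer} is the frequency-domain form of stability of the boundary-layer system, in which $\Sigma_s$ is replaced by $y_s=D_su_s$.

Equation \eqref{eq:loop} reads $(I-KP_\eps)u=Ky_{\rm free}+v$, where $y_{\rm free}$ is the output produced by $(x_0,z_0)$ when $u=0$. Suppose that $\alpha>\gamma(\Sigma_s)$, $\eps\abs\alpha\le\kappa$, and $I-KP_\eps$ is invertible in $\A_\alpha$. Then this equation has a unique solution in $L^p_{\rm loc}$. By \eqref{eq:basic} and \eqref{eq:fast} we obtain a well-posed system $\Sigma_\eps$ with input $v$, output $(u,y)$, and growth bound $\gamma_\eps\le\alpha$. This applies with $\alpha=\beta$ to every $\eps\in[0,\eps_0]$.

We denote the semigroup of $\Sigma_\eps$ by $T_\eps(t)$ and its transfer function from $v$ to $u$ by $R_\eps$. Thus $R_\eps\in\A_\alpha$ for all $\alpha>\gamma_\eps$, and $R_\eps=(I-KP_\eps)^{-1}$ on $\C_\beta$. The system $\Sigma_0$ is the reduced system.

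\section{The Singular Perturbation Problem and the Resonance Abscissa}\label{sec:problem}

\noindent\textbf{The Singular Perturbation Problem.}
\begin{itemize}
\item[(a)] Find the infimum of those $\alpha\in\R$ for which there is $M>0$ such that, for all sufficiently small $\eps$, the trajectories of $\Sigma_\eps$ satisfy
\begin{equation}\label{eq:unif}
e^{-\alpha t}\norm{(x(t),z(t))}_\eps+\norm{(u,y)}_{L^p_\alpha(0,t)}\le M\bigl(\norm{(x_0,z_0)}_\eps+\norm{v}_{L^p_\alpha(0,t)}\bigr),\quad t\ge0.
\end{equation}
\item[(b)] Determine the behaviour of $\gamma_\eps$ as $\eps\to0$.
\item[(c)] Decide whether the trajectories of $\Sigma_\eps$ converge to those of $\Sigma_0$ on $[0,\infty)$.
\end{itemize}

The part of the fast system that the reduced system neglects is
\[
\Delta(\mu)=K\diag(0,H(\mu)-H(0))\in\Lin(U),\qquad \Delta_\eps(\lambda)=\Delta(\eps\lambda).
\]
The function $\Delta$ is bounded and Lipschitz continuous for $\re\mu\ge-\kappa$, and $\Delta(0)=0$. Let $\D_+$ and $\D_-$ be the closures of $\{\Delta(i\theta)\mid\theta>0\}$ and $\{\Delta(i\theta)\mid\theta<0\}$. Both sets are compact.

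\begin{definition}\label{def:res}
A number $\sigma>\gamma_0$ is \emph{resonant} if, for one choice of the sign and some $\Lambda\in\D_\pm$,
\begin{equation}\label{eq:res}
\liminf_{\omega\to\pm\infty}\nu\bigl(I-R_0(\sigma+i\omega)\Lambda\bigr)=0 .
\end{equation}
The \emph{resonance abscissa} $\gamma_*$ is the supremum of $\gamma_0$ and all resonant numbers.
\end{definition}

For $\re\lambda>\max\{\gamma_0,\gamma(\Sigma_s)\}$ we have
\begin{equation}\label{eq:factor}
I-KP(\lambda,\mu)=(I-KP_0(\lambda))\bigl(I-R_0(\lambda)\Delta(\mu)\bigr).
\end{equation}
In this range, $\sigma$ is therefore resonant when the slow system, closed with a constant gain $H(i\theta)$ or a limit of such gains, becomes singular far out on the line $\re\lambda=\sigma$.

The following theorem answers (a) and (b). Question (c) is answered in Section~\ref{sec:tikhonov}.

\begin{theorem}\label{thm:main}
Under Assumptions~\textup{\ref{ass:class}} and~\textup{\ref{ass:wp}} we have $\gamma_*\le\beta$, and the following hold.
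\begin{itemize}
\item[\textup{(i)}] For every $\alpha>\gamma_*$ there are $M,\eps_1>0$ such that \eqref{eq:unif} holds for all $\eps\in[0,\eps_1]$.
\item[\textup{(ii)}] If $\norm{T_\eps(t)}_\eps\le Me^{\alpha t}$ for all $t\ge0$ and all sufficiently small $\eps>0$, then $\alpha\ge\gamma_*$.
\item[\textup{(iii)}] If $\dim U<\infty$, then $\gamma_0\le\liminf_{\eps\to0}\gamma_\eps\le\limsup_{\eps\to0}\gamma_\eps=\gamma_*$.
\item[\textup{(iv)}] In case \textup{(II)} we have $\lim_{\eps\to0}\gamma_\eps=\gamma_*$.
\end{itemize}
In particular, the systems $\Sigma_\eps$ are exponentially stable uniformly for small $\eps$ if and only if $\gamma_*<0$. This holds if and only if $\gamma_0<0$ and no $\sigma\ge0$ is resonant.
\end{theorem}

\begin{remark}
If $\gamma_*=0$, the theorem excludes uniform exponential stability, but it does not decide whether an individual $\Sigma_\eps$ is stable. We do not claim (iii) when $\dim U=\infty$.
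\end{remark}

Both halves of the proof regard $\Sigma_\eps$ as a feedback perturbation of another system $\Sigma_\eta$. For $\eps,\eta\in[0,\eps_0]$ define
\[
F_{\eps,\eta}=I-R_\eta(\Delta_\eps-\Delta_\eta).
\]
On $\C_\beta$ we have $R_\eps^{-1}=R_\eta^{-1}-(\Delta_\eps-\Delta_\eta)$, and hence
\begin{equation}\label{eq:inverse}
F_{\eps,\eta}^{-1}=I+R_\eps(\Delta_\eps-\Delta_\eta),\qquad R_\eps=F_{\eps,\eta}^{-1}R_\eta .
\end{equation}
Assumption~\ref{ass:wp} thus provides $c_1>0$ with
\begin{equation}\label{eq:far}
\nu(F_{\eps,\eta}(\lambda))\ge c_1,\qquad \lambda\in\C_\beta,\quad\eps,\eta\in[0,\eps_0].
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\eps,\eta\in[0,\eps_0]$ and $\alpha>\gamma_\eta$ satisfy $\max\{\eps,\eta\}\abs\alpha\le\kappa$.
\begin{itemize}
\item[\textup{(a)}] If $\gamma_\eps<\alpha$, then \eqref{eq:inverse} holds on $\C_\alpha$.
\item[\textup{(b)}] If $F_{\eps,\eta}$ is invertible in $\A_\alpha$, then $\Sigma_\eps$ satisfies \eqref{eq:unif}, and so $\gamma_\eps\le\alpha$. The constant $M$ depends on $\eps$ only through an upper bound for the norm of $F_{\eps,\eta}^{-1}$ in $\A_\alpha$.
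\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by analytic continuation. For (b), take a trajectory of $\Sigma_\eps$ and write $y_f=\psi+H(\eps\,\cdot)u_f$. By \eqref{eq:fast} we have $\norm\psi_{L^p_\alpha}\le M_f\eps^{1/p}\norm{z_0}$, and $\psi=0$ if $\eps=0$. Equation \eqref{eq:loop} can be written as
\[
u=K\bigl(y_s,H(\eta\,\cdot)u_f\bigr)+w,\qquad w=v+K(0,\psi)+(\Delta_\eps-\Delta_\eta)u .
\]
Hence $x$, $u$ and $y_s$ also belong to the trajectory of $\Sigma_\eta$ with initial state $(x_0,0)$ and input $w$. Since $\alpha>\gamma_\eta$, it follows that $u=\bar u+R_\eta w$, where $\norm{\bar u}_{L^p_\alpha}\le M_\eta\norm{x_0}$ and $M_\eta$ does not depend on $\eps$. Therefore
\[
u=F_{\eps,\eta}^{-1}\bigl(\bar u+R_\eta(v+K(0,\psi))\bigr).
\]
By causality this gives the required bound for $u$ on $(0,t)$, and then for $w$. The bounds for $x$ and $y_s$ follow from \eqref{eq:basic} for $\Sigma_\eta$, and those for $z$ and $y_f$ follow from \eqref{eq:fast}.
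\end{proof}

\section{The Uniform Estimate}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}(i). Fix $\alpha>\gamma_*$, and consider only $\eps\le\eps_0$ with $\eps\abs\alpha\le\kappa$. By Lemma~\ref{lem:compare}(b) with $\eta=0$, it suffices to show that $F_{\eps,0}$ has an inverse in $\A_\alpha$ whose norm stays bounded as $\eps\to0$. In case (I) this is the content of the next lemma.

\begin{lemma}\label{lem:hilbert}
There are $c,\eps_1>0$ such that $\nu(F_{\eps,0}(\lambda))\ge c$ for $\lambda\in\C_\alpha$ and $\eps\le\eps_1$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$ and $\lambda_n=\sigma_n+i\omega_n\in\C_\alpha$ with
\[
\nu\bigl(I-R_0(\lambda_n)\Delta(\eps_n\lambda_n)\bigr)\to0 .
\]
By \eqref{eq:far} we have $\sigma_n\le\beta$ for large $n$, so we may assume $\sigma_n\to\sigma\ge\alpha$. No subsequence of $(\omega_n)$ is bounded, since along it $\Delta(\eps_n\lambda_n)$ would tend to zero. We may thus assume that $\omega_n\to\pm\infty$ and, by compactness, that $\Delta(i\eps_n\omega_n)\to\Lambda\in\D_\pm$. Lipschitz continuity gives $\Delta(\eps_n\lambda_n)\to\Lambda$ and $R_0(\lambda_n)-R_0(\sigma+i\omega_n)\to0$. Hence $\sigma$ is resonant, which contradicts $\sigma>\gamma_*$.
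\end{proof}

\subsection{A Wiener Lemma with Two Time Scales}

In case (II), Lemma~\ref{lem:hilbert} and (A2) show that each $F_{\eps,0}$ is invertible, but they do not bound the total variation of the inverse. To obtain such a bound we pass to an algebra of bounded families modulo null families, a device familiar from numerical analysis \cite{HRS}. The deformation in the last step is modelled on the stability test for two-dimensional filters \cite{Hua}.

\begin{lemma}\label{lem:wiener}
In case \textup{(II)}, the functions $F_{\eps,0}$ are invertible in $\A_\alpha$ for all small $\eps$, with uniformly bounded inverses.
\end{lemma}

\begin{proof}
Let $r$ and $h$ be the matrices over $\M_\alpha$ and $\M_{-\kappa}$ with $\hat r=R_0$ and $\hat h=\Delta$. For $m\in\M_{-\kappa}$ let $m_\eps$ be the image of $m$ under $t\mapsto\eps t$. The map $m\mapsto m_\eps$ is an algebra homomorphism, and $\norm{m_\eps}_\alpha=\norm{m}_{\eps\alpha}\le\norm{m}_{-\kappa}$. By Cramer's rule it suffices to invert
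\[
d_\eps=\det(\delta_0I-r*h_\eps)\in\M_\alpha
\]
with a uniform bound.

\step{1} Let $\mathcal B$ be the algebra of bounded families in $\M_\alpha$ indexed by $\eps>0$, modulo the closed ideal of families whose norms tend to zero as $\eps\to0$. It is a commutative unital Banach algebra. If the class $[d_\eps]$ is invertible, there is a bounded family $(b_\eps)$ with $\norm{d_\eps*b_\eps-\delta_0}_\alpha\to0$, and the claim follows. By Gelfand theory it is thus enough to show that $\varphi([d_\eps])\ne0$ for every character $\varphi$ of $\mathcal B$.

Fix $\varphi$. Constant families define a character $\varphi_s(m)=\varphi([m])$ of $\M_\alpha$. Rescaled families define a character $\varphi_f(m)=\varphi([m_\eps])$ of $\M_{-\kappa}$. Since $\abs{\varphi_f(m)}\le\lim_{\eps\to0}\norm{m}_{\eps\alpha}=\norm{m}_0$, the latter extends by density to a character of $\M_0$. Applying characters entrywise, we have
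\begin{equation}\label{eq:char}
\varphi([d_\eps])=\det\bigl(I-\varphi_s(r)\varphi_f(h)\bigr).
\end{equation}

\step{2} Suppose $\varphi_s(g)\ne0$ for some $g\in L^1_\alpha$. For $m\in\M_{-\kappa}$, dominated convergence gives
\[
\norm{g*m_\eps-\hat m(0)g}_\alpha\le\int\norm{g(\cdot-\eps t)-g}_{L^1_\alpha}\,d\abs m(t)\to0 .
\]
Thus $\varphi_s(g)\varphi_f(m)=\hat m(0)\varphi_s(g)$. It follows that $\varphi_f(h)=\Delta(0)=0$, and \eqref{eq:char} equals $1$.

\step{3} From now on $\varphi_s$ vanishes on $L^1_\alpha$. The function $t\mapsto\varphi_s(\delta_t)$ is multiplicative, and its modulus is at most $e^{-\alpha t}$. It therefore equals $e^{-\sigma t}\chi(t)$ for some $\sigma\in[\alpha,\infty]$ and some character $\chi$ of the discrete group $\R$. Here $e^{-\infty t}$ means $1$ for $t=0$ and $0$ for $t>0$. Let $\sum_kr_k\delta_{t_k}$ be the atomic part of $r$, and set
\[
\Gamma(\tau)=\sum_kr_ke^{-\tau t_k}\chi(t_k),\qquad\tau\in[\alpha,\infty].
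\]
Then $\Gamma$ is continuous on the compact interval $[\alpha,\infty]$, and $\varphi_s(r)=\Gamma(\sigma)$.

By Kronecker's theorem, for either sign there are $\omega_n\to\pm\infty$ such that $e^{-i\omega_nt_k}\to\chi(t_k)$ for all $k$. For finite $\tau\ge\alpha$, the Riemann--Lebesgue lemma then gives $R_0(\tau+i\omega_n)\to\Gamma(\tau)$. Since $\tau$ is not resonant, $I-\Gamma(\tau)\Lambda$ is invertible for all $\Lambda\in\D_+\cup\D_-$. For $\tau=\infty$, we put $\lambda=\mu/\eps$ and $\eta=0$ in \eqref{eq:far} and let $\eps\to0$. This yields
\begin{equation}\label{eq:infty}
\nu\bigl(I-\Gamma(\infty)\Delta(\mu)\bigr)\ge c_1
\end{equation}
for $\re\mu>0$, and by continuity for $\re\mu\ge0$. Put $f_\tau(\mu)=\det(I-\Gamma(\tau)\Delta(\mu))$. Compactness of $[\alpha,\infty]\times(\D_+\cup\D_-)$ now gives $c>0$ with
\[
\abs{f_\tau(i\theta)}\ge c,\qquad\tau\in[\alpha,\infty],\quad\theta\in\R .
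\]

\step{4} Let $J$ be the set of $\tau$ for which $f_\tau$ is bounded away from zero on $\C_0$. It contains $\infty$ by \eqref{eq:infty}. It is open because $\tau\mapsto f_\tau$ is continuous in the supremum norm. For $\tau\in J$, the maximum principle for the bounded function $1/f_\tau$ gives $\abs{f_\tau}\ge c$ on $\C_0$, so $J$ is also closed. Hence $J=[\alpha,\infty]$.

The measure $m=\det(\delta_0I-\Gamma(\sigma)h)$ has transform $f_\sigma$ and is therefore invertible in $\M_0$. Consequently \eqref{eq:char}, which equals $\varphi_f(m)$, is nonzero.
\end{proof}

\section{The Limit of the Growth Bounds}\label{sec:lower}

We now prove the remaining parts of Theorem~\ref{thm:main}. Throughout this section $\E\subset(0,\eps_0]$ is a set that accumulates at $0$. We call $\E$ \emph{sufficient} if it is an interval $(0,\eps_1]$ or if we are in case (II).

\begin{lemma}\label{lem:nores}
Let $\E$ be sufficient and let $\sigma>\gamma_0$. If $\nu(F_{\eps,0}(\sigma+i\omega))\ge c>0$ for all $\omega\in\R$ and all small $\eps\in\E$, then $\sigma$ is not resonant.
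\end{lemma}

\begin{proof}
The two signs are handled in the same way, and we take the positive one. It suffices to prove that
\begin{equation}\label{eq:theta}
\liminf_{\omega\to\infty}\nu\bigl(I-R_0(\sigma+i\omega)\Delta(i\theta)\bigr)\ge c
\end{equation}
for every $\theta>0$, because this inequality then extends to all $\Lambda\in\D_+$. If $\E$ is an interval, take $\eps=\theta/\omega$. Then $\eps(\sigma+i\omega)\to i\theta$ as $\omega\to\infty$, and \eqref{eq:theta} follows.

In case (II) we have $R_0(\sigma+i\omega)=a(\omega)+o(1)$ as $\omega\to\infty$, where $a$ is almost periodic. Fix $\omega_0\in\R$ and $\rho>0$. There is $\ell>0$ such that every interval of length $\ell$ contains a point $\omega$ with $\norm{a(\omega)-a(\omega_0)}\le\rho$. For $\eps\in\E$ choose such a point $\omega_\eps\in[\theta/\eps,\theta/\eps+\ell]$. Then $\eps(\sigma+i\omega_\eps)\to i\theta$, and the hypothesis gives
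\[
\nu\bigl(I-a(\omega_0)\Delta(i\theta)\bigr)\ge c-\rho\norm{\Delta(i\theta)} .
\]
Since $\rho$ and $\omega_0$ are arbitrary, \eqref{eq:theta} holds again.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose $\gamma_\eps<\alpha$ for $\eps\in\E$, and that $\norm{R_\eps(\lambda)}$ is bounded uniformly in $\lambda\in\C_\alpha$ and small $\eps\in\E$. Then $\gamma_0\le\alpha$. If $\E$ is sufficient, then $\gamma_*\le\alpha$.
\end{lemma}

\begin{proof}
Fix a small $\eta\in\E$. By Lemma~\ref{lem:compare}(a) there is $c>0$ with $\nu(F_{\eps,\eta}(\lambda))\ge c$ for $\lambda\in\C_\alpha$ and small $\eps\in\E$. Letting $\eps\to0$ with $\lambda$ fixed, we obtain $\nu(F_{0,\eta}(\lambda))\ge c$ on $\C_\alpha$. Now (A2) and Lemma~\ref{lem:compare}(b) give $\gamma_0\le\alpha$.

Let $\sigma>\alpha$. We can now apply Lemma~\ref{lem:compare}(a) with $\eta=0$ and an exponent between $\alpha$ and $\sigma$. It shows that $F_{\eps,0}^{-1}=I+R_\eps\Delta_\eps$ is uniformly bounded on the line $\re\lambda=\sigma$. If $\E$ is sufficient, then $\sigma$ is not resonant by Lemma~\ref{lem:nores}.
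\end{proof}

With finitely many channels, the uniform bound in Lemma~\ref{lem:lower} follows from the growth bounds alone.

\begin{lemma}\label{lem:harnack}
Let $\dim U<\infty$ and $\gamma_\eps<\alpha'<\alpha$ for $\eps\in\E$. Then $\norm{R_\eps(\lambda)}$ is bounded uniformly in $\lambda\in\C_\alpha$ and small $\eps\in\E$.
\end{lemma}

\begin{proof}
Fix $\eta\in\E$ with $\eta\abs{\alpha'}\le\kappa$, and let $\eps\in\E$ with $\eps\le\eta$. The matrices $F_{\eps,\eta}$ are bounded on $\C_{\alpha'}$ uniformly in $\eps$, so $\abs{\det F_{\eps,\eta}}\le C$ there. By Lemma~\ref{lem:compare}(a) the determinant has no zeros in $\C_{\alpha'}$. Hence
\[
g_\eps=\log\bigl(C/\abs{\det F_{\eps,\eta}}\bigr)
\]
is a nonnegative harmonic function on $\C_{\alpha'}$.

Choose $b>\max\{\alpha,\beta\}$. By \eqref{eq:far}, the functions $g_\eps$ are uniformly bounded for $\re\lambda\ge b$. For $\alpha\le\sigma\le b$, Harnack's inequality for a half-plane gives
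\[
g_\eps(\sigma+i\omega)\le\frac{b-\alpha'}{\sigma-\alpha'}\,g_\eps(b+i\omega).
\]
Thus $\abs{\det F_{\eps,\eta}}$ is bounded away from zero on $\C_\alpha$, uniformly in $\eps$. The claim follows from Cramer's rule and $R_\eps=F_{\eps,\eta}^{-1}R_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
We have $\gamma_0\le\beta$, and no $\sigma>\beta$ is resonant by \eqref{eq:far} and Lemma~\ref{lem:nores}. Hence $\gamma_*\le\beta$. Part (i) was proved in Section~\ref{sec:upper}.

For (ii), apply (i) with the exponent $\beta+1$. It shows that the systems $\Sigma_\eps$, with the norms $\norm{\cdot}_\eps$, satisfy \eqref{eq:local} with a common constant. By Lemma~\ref{lem:basic} they satisfy \eqref{eq:unif} with a common constant for each exponent $\alpha'>\alpha$. Now (A1) and Lemma~\ref{lem:lower} give $\gamma_*\le\alpha'$, and so $\gamma_*\le\alpha$.

Part (i) implies $\limsup\gamma_\eps\le\gamma_*$. Let $\dim U<\infty$. If $\alpha'>\limsup\gamma_\eps$, then $\gamma_\eps<\alpha'$ on an interval $(0,\eps_1]$, and Lemmas~\ref{lem:harnack} and~\ref{lem:lower} give $\gamma_*\le\alpha'$. If $\alpha'>\liminf\gamma_\eps$, we apply the same lemmas to $\E=\{\eps\mid\gamma_\eps<\alpha'\}$. They give $\gamma_0\le\alpha'$, and in case (II) also $\gamma_*\le\alpha'$. This proves (iii) and (iv).

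Finally, the left-hand side of \eqref{eq:res} is continuous in $(\sigma,\Lambda)$, and $\D_\pm$ are compact. The resonant numbers therefore form a closed subset of $(\gamma_0,\infty)$, which gives the last assertion.
\end{proof}

\section{Tikhonov's Theorem on the Half-Line}\label{sec:tikhonov}

We mark trajectories of $\Sigma_\eps$ with a superscript $\eps$. Given a trajectory of $\Sigma_0$ and $z_0\in Z$, drive the sped-up fast system from $z_0$ with the input $u_f^0$. Denote its state by $\tilde z$ and its output by $H(0)u^0_f+e_\eps$. Thus
\[
e_\eps=\psi_\eps+\bigl(H(\eps\,\cdot)-H(0)\bigr)u_f^0 ,
\]
where $\psi_\eps$ is the response to $z_0$.

The second term tends to zero in $L^q(0,\infty)$ whenever $u^0_f\in L^q(0,\infty)$, with $q=2$ in case (I) and $1\le q<\infty$ in case (II). In case (I) this follows from Plancherel's theorem and dominated convergence. In case (II) its norm is at most $\int\norm{u_f^0(\cdot-\eps t)-u_f^0}_{L^q}\,d\abs{m_f}(t)$, where $m_f$ is the impulse response of $\Sigma_f$.

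\begin{theorem}\label{thm:tikhonov}
Let $p<\infty$ and $\gamma_0<0$. Then $\gamma_*<0$ if and only if, for all $x_0\in X$, $z_0\in Z$ and $v\in L^p(0,\infty;U)$,
\begin{equation}\label{eq:tikhonov}
\sup_{t\ge0}\norm{x^\eps(t)-x^0(t)}+\norm{(u^\eps,y^\eps)-(u^0,y^0)}_{L^p(0,\infty)}\to0\quad\text{as }\eps\to0 .
\end{equation}
In that case the left-hand side is at most $C\norm{e_\eps}_{L^p(0,\infty)}$ for small $\eps$, with $C$ independent of $\eps$ and of the data.
\end{theorem}

\begin{proof}
Let $\gamma_*<0$. The state $(x^0,\tilde z)$ and the signals $u^0$ and $y^0+(0,e_\eps)$ form the trajectory of $\Sigma_\eps$ with initial state $(x_0,z_0)$ and input $v-K(0,e_\eps)$. Subtracting it from the true trajectory gives a trajectory with zero initial state and input $K(0,e_\eps)$. The error bound is now \eqref{eq:unif} with $\alpha=0$. It tends to zero because $u^0\in L^p$ and $\norm{\psi_\eps}_{L^p}\le M_f\eps^{1/p}\norm{z_0}$.

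Conversely, assume \eqref{eq:tikhonov}. The sets
\[
\{v\in L^p\mid\norm{R_\eps v}_{L^p(0,t)}\le k\text{ for all }t>0\text{ and }0<\eps\le\eps_0/k\},\qquad k=1,2,\dots,
\]
are closed and cover $L^p(0,\infty;U)$. By Baire's theorem one of them has an interior point, so the operators $R_\eps$ are uniformly bounded on $L^p$ for small $\eps$. By (A1) their transfer functions are uniformly bounded on $\C_0$. Analytic continuation of \eqref{eq:inverse} gives $\nu(F_{\eps,0})\ge c>0$ on $\C_0$, and by continuity on its closure. By Lemma~\ref{lem:nores} no $\sigma\ge0$ is resonant, and hence $\gamma_*<0$.
\end{proof}

\subsection{Nonlinear Couplings}

For $p=\infty$ we can replace \eqref{eq:loop} by
\begin{equation}\label{eq:nonlinear}
u(t)=Ky(t)+N(y(t)).
\end{equation}
We assume that $N(0)=0$ and that the Lipschitz constant of $N$ on the ball $\norm y\le\rho$ tends to zero with $\rho$. If the systems and $K$ are real, the proof below applies equally to an $N$ defined only on real vectors.

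\begin{theorem}\label{thm:nonlinear}
Let $p=\infty$ and $\gamma_*<\alpha<0$. There are $\eps_1,\rho_0,\rho_1,M_1>0$ with the following properties. If $0\le\eps\le\eps_1$ and $\norm{x_0}+\norm{z_0}\le\rho_0$, then the interconnection \eqref{eq:nonlinear} has exactly one solution with $\norm{y^\eps}_{L^\infty(0,\infty)}\le\rho_1$. This solution satisfies
\[
\norm{x^\eps(t)}+\norm{z^\eps(t)}\le M_1e^{\alpha t}\bigl(\norm{x_0}+\norm{z_0}\bigr),\qquad t\ge0 .
\]
Moreover, $(u^\eps,y^\eps)\to(u^0,y^0)$ in $L^q(0,\infty)$ as $\eps\to0$, for every $1\le q<\infty$.
\end{theorem}

\begin{proof}
Write the output of $\Sigma_\eps$ as $y=\bar y+Q_\eps v$, where $\bar y$ is due to the initial state. By Theorem~\ref{thm:main}(i) and (A1), the operators $Q_\eps$ are convolutions with measures that are uniformly bounded in $\M_\alpha$. Since $\alpha<0$, one constant $M$ therefore bounds their norms on $L^\infty_\alpha$ and on all $L^q$, $1\le q\le\infty$. We may also assume that $\norm{\bar y}_{L^\infty_\alpha}\le M(\norm{x_0}+\norm{z_0})$.

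Choose $\rho_1$ so that $N$ has Lipschitz constant at most $1/(2M)$ on the ball of radius $\rho_1$, and put $\rho_0=\rho_1/(2M)$. Then $y\mapsto\bar y+Q_\eps N(y)$ is a contraction of the ball of radius $\rho_1$, both in $L^\infty$ and in $L^\infty_\alpha$. This gives existence, uniqueness and $\norm{y^\eps}_{L^\infty_\alpha}\le2M(\norm{x_0}+\norm{z_0})$. The state estimate follows from \eqref{eq:unif} with $v=N(y^\eps)$.

The subtraction in the proof of Theorem~\ref{thm:tikhonov} now gives
\[
y^\eps-y^0=(0,e_\eps)+Q_\eps\bigl(N(y^\eps)-N(y^0)+K(0,e_\eps)\bigr).
\]
All terms belong to $L^q$, and so $\norm{y^\eps-y^0}_{L^q}\le2(1+M\norm K)\norm{e_\eps}_{L^q}$. By \eqref{eq:fast} we have $\norm{\psi_\eps(t)}\le M_fe^{-\kappa t/\eps}\norm{z_0}$ almost everywhere, and thus $e_\eps\to0$ in $L^q$. The convergence of $u^\eps$ follows from \eqref{eq:nonlinear}.
\end{proof}

\section{The Range of Validity of the Classical Principle}\label{sec:classical}

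The classical principle is valid whenever $\gamma_*=\gamma_0$. Part (a) of the next theorem gives a condition on the slow system alone that guarantees this equality. It covers finite-dimensional slow systems, as in \cite{AMM}. It also covers every slow system with finitely many channels whose impulse response is a point mass at zero plus a function in some $L^1_\alpha$. Part (b) shows that the condition cannot be weakened for the loop
\begin{equation}\label{eq:simple}
u_s=y_f+v_s,\qquad u_f=y_s+v_f .
\end{equation}
If $G(\lambda)\to0$ as $\re\lambda\to\infty$, then by Lemma~\ref{lem:layer} this loop satisfies Assumption~\ref{ass:wp} for every stable fast system.

\begin{theorem}\label{thm:classical}
Let $b>\gamma(\Sigma_s)$.
\begin{itemize}
\item[\textup{(a)}] If $G(b+i\omega)$ converges in norm as $\omega\to\infty$ and as $\omega\to-\infty$, then $\gamma_*=\gamma_0$.
\item[\textup{(b)}] Consider \eqref{eq:simple} with $\dim U<\infty$ and $G(\lambda)\to0$ as $\re\lambda\to\infty$. Suppose $G(b+i\omega)$ does not tend to zero as $\abs\omega\to\infty$. Then for every matrix $H_0$ there are stable finite-dimensional fast systems with $H(0)=H_0$ for which $\gamma_*$ is arbitrarily large.
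\end{itemize}
\end{theorem}

\begin{proof}
We use the following fact. If a bounded analytic function $F$ on an open half-plane tends to zero along one vertical half-line, it does so along all parallel half-lines with the same direction. Indeed, for functionals $\ell_n$ of norm one and $\omega_n$ tending to infinity in that direction, the functions $\ell_n(F(\cdot+i\omega_n))$ form a normal family whose limits vanish on a line, and hence everywhere.

In (a), this fact shows that $G$, and with it $R_0$, has limits at both ends of the line $\re\lambda=\beta+1$. Then $R_0$ has the same limits on every line $\re\lambda=\sigma>\gamma_0$. The left-hand side of \eqref{eq:res} is therefore independent of $\sigma$. It is positive for $\sigma=\beta+1$, so no number is resonant.

In (b), let $\sigma>\gamma(\Sigma_s)+1$ be so large that $\norm{GH_0}\le1/2$ on $\C_{\sigma-1}$. Then $\sigma>\gamma_0$. With $G_0=(I-GH_0)^{-1}G$, formula \eqref{eq:factor} gives
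\[
\det\bigl(I-R_0(\lambda)\Delta(\mu)\bigr)=\det\bigl(I-G_0(\lambda)(H(\mu)-H_0)\bigr).
\]
For one of the signs, $G_0(\sigma+i\omega)$ has a nonzero limit point $\Gamma$ as $\omega\to\pm\infty$. Choose $L$ with $\det(I-\Gamma L)=0$, and real matrices $L_1,L_2$ with $L_1\pm iL_2=2L$. The stable rational function
\[
H(\mu)=H_0+\frac{\mu(L_1+\mu L_2)}{(1+\mu)^2}
\]
satisfies $H(\pm i)=H_0+L$. For this fast system $\sigma$ is resonant.
\end{proof}

\subsection{Slow Transport Equations}

Part (b) applies to $n$ transport equations on $L^p(0,1)$ with travel times $\tau_j>0$, where the input is the inflow and the output is the outflow. Here $G(\lambda)=\diag(e^{-\lambda\tau_1},\dots,e^{-\lambda\tau_n})$ and $\gamma(\Sigma_s)=-\infty$. We write $\spr$ for the spectral radius.

\begin{theorem}\label{thm:transport}
Let $\tau_1,\dots,\tau_n$ be rationally independent, and couple the transport equations to a stable fast system by \eqref{eq:simple}. Then $\gamma_*<0$ if and only if
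\begin{equation}\label{eq:mu}
\sup_{\theta\in\R}\ \max_W\ \spr\bigl(WH(i\theta)\bigr)<1,
\end{equation}
where $W$ ranges over the diagonal unitary matrices.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the closure of $H(i\R)$, and let $\rho$ be the left-hand side of \eqref{eq:mu}. Since the spectral radius is subharmonic, $\spr(EL)\le\rho$ for all diagonal contractions $E$ and all $L\in\mathcal H$. If $\rho<1$, it follows that $\abs{\det(I-G(\lambda)L)}\ge(1-\rho)^n$ for $\re\lambda\ge0$. For $L=H(0)$ a positive lower bound persists on a slightly larger half-plane, so $\gamma_0<0$. By \eqref{eq:factor}, no $\sigma\ge0$ is resonant.

Suppose now that $\rho\ge1$ and $\gamma_0<0$. Choose $W$ and $L\in\mathcal H$ with $\spr(WL)\ge1$. By continuity, $\spr(G(\sigma)WL)=1$ for some $\sigma\ge0$. After multiplying $W$ by a unimodular scalar we have $\det(I-G(\sigma)WL)=0$. By Kronecker's theorem, $G(\sigma)W$ is a limit point of $G(\sigma+i\omega)$ at both ends of the line. Hence $\sigma$ is resonant.
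\end{proof}

For constant $H$, condition \eqref{eq:mu} is the Hale--Silkowski criterion \cite[Ch.~9]{HV}. For rational $H$ it has the form of the test for delay-independent stability in \cite{CL}. Stability of the reduced system checks it only at $\theta=0$.

\section{A String Damped Through a Fast Heat Equation}\label{sec:example}

Let $a,b>0$ and consider, for $0<\xi<1$,
\begin{align*}
w_{tt}&=w_{\xi\xi}, & w(0,t)&=0, & w_\xi(1,t)&=-a\,w_t(1,t)-b\,q(0,t),\\
\eps q_t&=q_{\xi\xi}, & q_\xi(0,t)&=0, & q(1,t)&=w_t(1,t).
\end{align*}
We take $p=\infty$, with states $x=(w_t+w_\xi,w_t-w_\xi)\in L^\infty(0,1)^2$ and $z=q\in L^\infty(0,1)$. The signals are
\[
u_s=(w_t+w_\xi)(1,\cdot),\quad y_s=(w_t-w_\xi)(1,\cdot),\quad u_f=q(1,\cdot),\quad y_f=q(0,\cdot).
\]
The slow system is a pure transport with $\gamma(\Sigma_s)=-\infty$. The fast system is well-posed by the maximum principle, is exponentially stable, and has an integrable impulse response. We are thus in case (II), with
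\[
G(\lambda)=-e^{-2\lambda},\qquad H(\mu)=\frac1{\cosh\sqrt\mu},\qquad K=\frac1{1+a}\begin{pmatrix}1-a&-2b\\1&-b\end{pmatrix}.
\]
Writing $\Phi=a+bH$, we find
\[
(1+a)\det(I-KP(\lambda,\mu))=1+\Phi(\mu)+(1-\Phi(\mu))e^{-2\lambda}.
\]

We first check the classical hypotheses. Since $H(\mu)\to0$ as $\abs\mu\to\infty$ in $\C_0$, condition \eqref{eq:layer} says that $\cosh\sqrt\mu=-k$, where $k=b/(1+a)$, has no solution with $\re\mu\ge0$. For $k\le1$ all solutions are negative. For $k>1$ their real parts are $(\operatorname{arcosh}k)^2-(2j+1)^2\pi^2$ with $j\in\mathbb Z$. The boundary layer is therefore stable exactly when
\begin{equation}\label{eq:exlayer}
b<(1+a)\cosh\pi ,
\end{equation}
and we assume this from now on. The reduced system is a string with damping coefficient $a+b$. It is always stable, with $e^{2\gamma_0}=\abs{1-\Phi(0)}/\abs{1+\Phi(0)}$.

Along any vertical line, $e^{-2\lambda}$ runs periodically through a circle. Hence \eqref{eq:factor} and Theorem~\ref{thm:main}(iv) give
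\[
\lim_{\eps\to0}\gamma_\eps=\gamma_*=\frac12\log\,\sup_{\theta\in\R}\left|\frac{1-\Phi(i\theta)}{1+\Phi(i\theta)}\right| .
\]
Put $m_0=-\min_{\theta}\re H(i\theta)$. Since $H(2\pi^2i)=-1/\cosh\pi$, we have $m_0\ge1/\cosh\pi$, and numerically $m_0\approx0.135$. Because $\min_\theta\re\Phi(i\theta)=a-bm_0$, the sign of $\gamma_*$ is that of $bm_0-a$.

If $b<a/m_0$, the system is exponentially stable in the supremum norm, uniformly for small $\eps$. By Theorem~\ref{thm:nonlinear} and the implicit function theorem, this remains true for small data if the boundary law is replaced by a $C^1$ law with the same linearization. If
\[
a/m_0<b<(1+a)\cosh\pi ,
\]
then the reduced and boundary-layer systems are both stable, but the full system is exponentially unstable for every sufficiently small $\eps$. This interval is never empty. For $a=1$ the classical hypotheses hold up to $b\approx23.2$, while the true threshold is $b\approx7.4$.

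\appendix
\section{Appendix}

The following estimate is standard for strongly continuous semigroups \cite[Sec.~2.5]{Sta}. We include the proof because we need to know what the constant depends on.

\begin{lemma}\label{lem:basic}
Let $\Sigma$ be a well-posed system with $\norm{T(t)}\le M_0e^{\alpha_0t}$, and let $\alpha>\alpha_0$. Then \eqref{eq:basic} holds with a constant $M$ that depends only on $\alpha$, $\alpha_0$, $M_0$ and the constant $C$ in \eqref{eq:local}. It can be chosen uniformly for $\alpha$ in compact subsets of $(\alpha_0,\infty)$.
\end{lemma}

\begin{proof}
Shift invariance and \eqref{eq:local} imply causality, so we may assume $u=0$ on $(t,\infty)$. Put $a_j=\norm{u}_{L^p(j,j+1)}$. For integers $k\ge0$, linearity and shift invariance give
\[
x(k)=T(k)x_0+\sum_{j=0}^{k-1}T(k-1-j)\xi_j,\qquad\norm{\xi_j}\le Ca_j .
\]
The sequence $(e^{(\alpha_0-\alpha)k})_{k\ge0}$ is summable. By Young's inequality, the $\ell^p$ norm of $(e^{-\alpha k}\norm{x(k)})_k$ is therefore at most a constant times $\norm{x_0}+\norm{(e^{-\alpha j}a_j)_j}_{\ell^p}$. Applying \eqref{eq:local} on each interval $[k,k+1]$ and taking $\ell^p$ norms yields \eqref{eq:basic}, with the stated dependence of $M$.
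\end{proof}

\end{document}
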